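\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Nm}{{\rm N}}

\begin{document}

\title{Squarefree discriminants of quintic and septic\\
hypersurfaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditionally that infinitely many squarefree integers
are discriminants of hypersurfaces of degree $5$ in $\PP^n$,
for every $n\geqq 2$, and likewise for degree $7$.

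For an arbitrary odd prime degree $p$, we obtain the same conclusion
over $\Z[\zeta_{p-1}]$. Over $\Z$, we obtain discriminants
free of $r$-th powers, with $r$ independent of the dimension.
\end{abstract}

Let $n\geqq 1$ and $d\geqq 3$ be integers and let
$F\in \Z[x_0,\ldots,x_n]$ be a form of degree $d$.
By a theorem of Poonen and Stoll \cite{PS}, its discriminant
$\Delta(F)$ is squarefree exactly when the hypersurface $F=0$
degenerates as little as possible: it is a regular scheme with smooth
generic fiber, and each singular fiber has a single singular point,
which is a nondegenerate double point.
We study the question whether, for given $n$ and $d$,
the discriminant takes infinitely many squarefree values.

For $n=1$, this was proved by Kedlaya \cite{Ke}, and the density
of such forms was determined by Bhargava, Shankar and Wang
\cite{BSW1}, \cite{BSW2}.
Ternary cubic forms were treated by Bhargava \cite{Bh}.
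For general $n$ and $d$, the density theorem of Poonen \cite{Po}
applies, but it assumes the $abc$ conjecture.
The polynomial $\Delta$ has degree $(n+1)(d-1)^n$,
which for large $n$ far exceeds the number of its variables.
We have found no unconditional result in the literature
that covers all $n$ for even one $d\geqq 3$.

We answer the question affirmatively for $d=5,7$ and every $n\geqq 2$
in Theorem \ref{thmZ}. The proof includes the easier case $d=3$.
The number of squarefree discriminants of absolute value at most $T$
that we obtain is $\gg T^{1/(d-1)^n}$;
for $n=1$, this is the exponent in \cite{Ke}.
For every odd prime $d=p$, we show in Theorem \ref{thmp}
that there are infinitely many squarefree discriminants over
$\Z[\zeta_{p-1}]$, and infinitely many discriminants over $\Z$
free of $2\varphi(p-1)$-th powers.
Neither the ring nor the exponent depends on $n$.
We do not settle the question over $\Z$ for primes $d\geqq 11$,
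and our construction does not apply to composite degrees.

As in \cite{Ke}, we prescribe the critical points of a polynomial
and let its constant term vary, so that the discriminant factors.
The obvious way to do this in several variables is to add
polynomials in separate variables.
This fails, since a sum of three such polynomials is always singular
modulo the primes dividing $d$ (Remark \ref{rmk3}).
We couple the variables by a weighted version of the polynomial
$(\sum x_j^p-(\sum x_j)^p)/p$ giving the addition of Witt vectors.
Its critical values are Fermat quotients of numbers in
$\Q(\zeta_{p-1})$, however many variables it has (Lemma \ref{lmW}).
For cubic surfaces, such sums of powers are Sylvester's pentahedral forms,
whose discriminant was computed by Salmon, see \cite[5.4]{Sa}.
We spend one more variable to make the reduction modulo $p$ smooth.
The result is a pencil whose discriminant has no fixed prime divisor
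and splits into quadratic factors over $\Q(\zeta_{p-1})$
(Proposition \ref{prP}).

For $p=5,7$, the factors over $\Q$ have degree at most $4$.
Squarefree values of quartic polynomials are the subject of the
recent preprints \cite{OA} and \cite{ZJ}, which we do not use.
We vary the pencil as well, and apply the argument of Estermann \cite{Es}
over an imaginary quadratic field (Proposition \ref{prtail}).

\tableofcontents

\section{Pencils of hypersurfaces}\label{sP}

This section contains the construction.
Section \ref{ssD} relates the discriminant of a pencil
to the critical values of a polynomial.
The two summands of our polynomial are introduced in
Sections \ref{ssW} and \ref{ssg}, and are put together in Section \ref{ssP}.

\subsection{Discriminant and critical values}\label{ssD}

The discriminant $\Delta(F)$ of a form $F$ of degree $d\geqq 2$
in $x_0,\ldots,x_n$ is a polynomial over $\Z$ in the coefficients of $F$.
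It is defined up to a sign, which we fix.
We write $\partial_j=\partial/\partial x_j$.

\begin{thm}[{\cite[Section 2 and Theorem 1.1]{PS}}]\label{thmPS}
{\rm 1.}
Let $F$ be a form over an algebraically closed field $k$.
Then $\Delta(F)=0$ if and only if
$F,\partial_0F,\ldots,\partial_nF$ have a common zero in $\PP^n(k)$.

{\rm 2.}
Let $F$ be a form over a discrete valuation ring $A$
and let $H\subset \PP^n_A$ be the hypersurface $F=0$.
Then $\Delta(F)$ is a uniformizer if and only if
$H$ is regular and the singular subscheme of its closed fiber
consists of one rational nondegenerate double point.
\end{thm}

Except in Corollary \ref{corH}, we need 2 only for a local ring
of $\C[t]$, where it is classical.

Let $f$ be a polynomial over $\Z$ and $k$ be an algebraically closed field.
A critical point of $f$ over $k$ is a common zero of the partial derivatives,
and the value of $f$ there is a critical value.
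A critical point is nondegenerate if the Hessian matrix is invertible at it.

\begin{df}\label{dfinf}
Let $F\in \Z[x_0,\ldots,x_n]$ be a form of degree $d\geqq 2$.

{\rm 1.}
We call $F$ smooth at infinity if
$x_0,F,\partial_0F,\ldots,\partial_nF$ have no common zero in $\PP^n(k)$
for any algebraically closed field $k$.

{\rm 2.}
We set $\Delta_F(t)=\Delta(F+tx_0^d)\in \Z[t]$.
\end{df}

\begin{lm}\label{lmcrit}
Assume that $F$ is smooth at infinity and set $f=F(1,x_1,\ldots,x_n)$.

{\rm 1.}
An element $t$ of an algebraically closed field $k$ is a root of $\Delta_F$
if and only if $-t$ is a critical value of $f$ over $k$.

{\rm 2.}
Assume that the critical points of $f$ over $\C$ are nondegenerate
and that $f$ takes distinct values at them.
Then $\Delta_F(t)=c\prod_x(t+f(x))$ for a non-zero integer $c$,
where $x$ runs through these points.
\end{lm}

\begin{proof}
1.
The term $tx_0^d$ and its partial derivatives vanish on $x_0=0$.
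Hence the hypersurface $F+tx_0^d=0$ has no singular point on this hyperplane.
On the complement, it is defined by $f+t=0$.
We conclude by Theorem \ref{thmPS}.1.

2.
The critical points are isolated and so are finite in number.
By 1, it remains to see that each root $t_0$ of $\Delta_F$ is simple.
Let $H$ be the hypersurface $F+tx_0^d=0$ over $\C[t]_{(t-t_0)}$.
It is smooth over the base along $x_0=0$
and is a localization of the graph of $-f$ elsewhere.
Hence it is regular.
Its closed fiber has one singular point, a nondegenerate double point.
Thus Theorem \ref{thmPS}.2 applies.
\end{proof}

\begin{rmk}\label{rmk3}
{\rm
Let $k$ be algebraically closed, of positive characteristic dividing $d\geqq 3$.
Suppose that $F=\sum_{i=1}^3F_i(x_0,z_i)$,
for a partition of $x_1,\ldots,x_n$ into three non-empty sets $z_1,z_2,z_3$.
Then $\Delta(F)=0$ in $k$.

Indeed, Euler's identity is a relation with linear coefficients
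among the partial derivatives of $F_i(0,z_i)$.
Since the Koszul relations have coefficients of degree $d-1\geqq 2$,
these derivatives do not form a regular sequence.
Hence they have a common zero $v_i\neq 0$.
On the projective plane in $x_0=0$ spanned by $v_1,v_2,v_3$,
the derivatives $\partial_1F,\ldots,\partial_nF$ vanish identically,
and the two forms $F$ and $\partial_0F$ have a common zero.}
\end{rmk}

\subsection{Fermat quotients}\label{ssW}

From now on, we fix an odd prime $p$ and an integer $n\geqq 2$, and set
$$m=p-1,\qquad h=m/2,\qquad N=m^n.$$
Let $b_0$ be the product of the primes $\ell\leqq m^{n-1}$ other than $p$.
Let $b_1,\ldots,b_{n-1}$ be distinct primes greater than $p$ and than $m^{n-1}$.
The integers $b_0,\ldots,b_{n-1}$ are pairwise coprime
and satisfy $b_j^m\equiv 1\bmod p$.

\begin{df}\label{dfW}
With $s=x_0+\cdots+x_{n-1}$, we set
\begin{equation}
W=\frac1p\Bigl(x_0^p+\sum_{j=1}^{n-1}b_j^mx_j^p-b_0^ms^p\Bigr)
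\in \Z[x_0,\ldots,x_{n-1}]
\label{eqW}
\end{equation}
and $w=W(1,x_1,\ldots,x_{n-1})$.
\end{df}

The coefficients are integers because $s^p\equiv \sum x_j^p\bmod p$.
We have
\begin{equation}
\partial_0W=x_0^m-(b_0s)^m,\qquad
\partial_jW=(b_jx_j)^m-(b_0s)^m\quad (1\leqq j\leqq n-1).
\label{eqdW}
\end{equation}
For a tuple $\omega=(\omega_1,\ldots,\omega_{n-1})$ of $m$-th roots of $1$
in a field where the $b_j$ are invertible, we set
$$A_\omega=\frac1{b_0}-\sum_{j=1}^{n-1}\frac{\omega_j}{b_j}.$$

\begin{lm}\label{lmW}
Let $k$ be an algebraically closed field.

{\rm 1.}
The only common zero of $x_0,\partial_0W,\ldots,\partial_{n-1}W$ in $k^n$ is $0$.

{\rm 2.}
If $k$ has characteristic $p$, the critical values of $w$ lie in $\F_p$.

{\rm 3.}
If $k$ has characteristic $\ell\neq 0,p$,
then $w$ has fewer than $\ell$ critical points.

{\rm 4.}
Over $\C$, the polynomial $w$ has $m^{n-1}$ critical points,
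indexed by $\omega\in \mu_m^{n-1}$.
They are nondegenerate, and the critical values are the pairwise distinct numbers
\begin{equation}
w_\omega=\frac{1-A_\omega^{-m}}p\in \Q(\zeta_m).
\label{eqw}
\end{equation}
\end{lm}

\begin{proof}
1.
At a common zero, (\ref{eqdW}) gives $b_0s=b_1x_1=\cdots=b_{n-1}x_{n-1}=0$.
At most one of the $b_j$ vanishes in $k$.
Hence at most one of $s,x_1,\ldots,x_{n-1}$ is non-zero.
Since $s=x_1+\cdots+x_{n-1}$, all of them vanish.

2.
Suppose more generally that no $b_j$ vanishes in $k$.
By (\ref{eqdW}), the critical points of $w$ are the solutions of
$(b_jx_j)^m=(b_0s)^m$ for $1\leqq j\leqq n-1$, where $s=1+\sum_{j\geqq 1} x_j$.
We have $s\neq 0$, as $s=0$ would force $x_j=0$ for all $j\geqq 1$ and then $s=1$.
Thus $b_jx_j=\omega_jb_0s$ for a unique $\omega\in \mu_m(k)^{n-1}$,
and the equation $s-\sum_{j\geqq 1}x_j=1$ becomes $b_0sA_\omega=1$.
So the critical points correspond bijectively to
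the $\omega$ with $A_\omega\neq 0$, by
\begin{equation}
x_j=\frac{\omega_j}{b_jA_\omega}.
\label{eqx}
\end{equation}
In characteristic $p$, we have $\mu_m(k)=\F_p^\times$.
Hence the points (\ref{eqx}) are $\F_p$-rational,
and so are the values of $w$ at them.

3.
If $\ell$ divides no $b_j$, then $\ell>m^{n-1}$ and we apply (\ref{eqx}).
If $\ell$ divides $b_0$, the only critical point is $0$.
If $\ell=b_j$ for some $j\geqq 1$, a critical point satisfies
$s=0$ and $x_i=0$ for $i\neq 0,j$, and is again unique.

4.
Let $\fl$ be a prime of $\Q(\zeta_m)$ above $b_j$, for $j\geqq 1$.
Then $b_jA_\omega\equiv-\omega_j\bmod \fl$.
In particular $A_\omega\neq 0$ for every $\omega$.
At the point (\ref{eqx}), we have
$$pw=1+(b_0s)^m\Bigl(\sum_{j\geqq 1}x_j-s\Bigr)=1-A_\omega^{-m}.$$
The Hessian matrix there is $m(b_0s)^m$ times the matrix
$(\delta_{ij}/x_j-1/s)_{i,j\geqq 1}$.
The determinant of the latter is
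$(1-\sum_{j\geqq 1} x_j/s)/\prod_{j\geqq 1} x_j=1/(s\prod_{j\geqq 1} x_j)\neq 0$.

Suppose $w_{\omega'}=w_\omega$.
Then $A_{\omega'}=\zeta A_\omega$ for some $\zeta\in \mu_m$.
Since $b_j\nmid m$, the group $\mu_m$ injects into the residue field of $\fl$,
and the congruence above gives $\omega'_j=\zeta\omega_j$ for every $j$.
It follows that $1/b_0=\zeta/b_0$. Hence $\zeta=1$ and $\omega'=\omega$.
\end{proof}

\subsection{The last variable}\label{ssg}

We construct monic polynomials of degree $p$ whose critical points
are quadratic over $\Q$ and whose critical values modulo $p$ avoid $\F_p$.

Fix a negative squarefree integer $\nu$ that is not a square modulo $p$.
Set $D_1=-p$ and $D_i=\nu$ for $2\leqq i\leqq h$.

\begin{df}\label{dfg}
For $\beta=(\beta_1,\ldots,\beta_h)$, we set
$\rho_1=\beta_1\sqrt{-p}/p$ and $\rho_i=\beta_i\sqrt\nu$ for $i\geqq 2$.
With $u_i=\rho_i^2$, we define
$$g_\beta(y)=p\int_0^y\prod_{i=1}^h(z^2-u_i)\,dz,\qquad
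\gamma_i=g_\beta(\rho_i).$$
\end{df}

The polynomial $g_\beta$ is odd and monic of degree $p$, with derivative
\begin{equation}
g'_\beta(y)=(py^2+\beta_1^2)\prod_{i=2}^h(y^2-\nu\beta_i^2).
\label{eqg}
\end{equation}
Its critical points are the $\pm\rho_i$ and its critical values are the $\pm\gamma_i$.
The quotient $\gamma_i/\sqrt{D_i}$ is a form of degree $p$ in $\beta$
with coefficients in $\Z[1/p!]$.

The number $\kappa=\nu^{h-1}\int_0^1(z^2-1)^{h-1}dz$ lies in $\Z_{(p)}$.
If $p\geqq 5$, we fix $a\in\{1,2\}$ with $a^2\kappa\not\equiv 1\bmod p$.
If $p=3$, we set $a=1$.

\begin{df}\label{dfadm}
Let $S$ be a finite set of primes containing all primes $\leqq p$.
We call $\beta\in \Z^h$ $S$-admissible if
$\beta\equiv(a,1,\ldots,1)\bmod p$ and if every $\beta_i$ is divisible by
$M=(p-1)!\prod_{\ell\in S,\,\ell\neq p}\ell$.
\end{df}

Since $p\nmid M$, the $S$-admissible tuples form one residue class modulo $pM$.

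\begin{lm}\label{lmg}
{\rm 1.}
The $2h$ forms $\pm\gamma_1,\ldots,\pm\gamma_h$ in $\beta$ are pairwise distinct.

{\rm 2.}
If $\beta$ is $S$-admissible, then $g_\beta\in \Z[y]$, and
$g_\beta\equiv y^p\bmod \ell$ for every $\ell\in S$ other than $p$.

{\rm 3.}
If $\beta$ is $S$-admissible,
no critical value of $g_\beta$ over $\overline \F_p$ lies in $\F_p$.
\end{lm}

\begin{proof}
1.
Take $\beta_i=1$ and $\beta_j=0$ for $j\neq i$.
Then $\gamma_i=-2\rho_i^p/(p-2)\neq 0$, while $\gamma_j=0$ for $j\neq i$.

2.
By (\ref{eqg}), the polynomial $g'_\beta-py^{p-1}$ has degree at most $p-3$
and coefficients in $M\Z$.
Integration divides each coefficient by a divisor of $(p-1)!$.

3.
The reduction of $g_\beta$ is $y^p+a^2\int_0^y(z^2-\nu)^{h-1}dz$.
If $p=3$, it has no critical point.
If $p\geqq 5$, its critical points are $\pm\sqrt\nu\notin \F_p$.
Since $(\sqrt\nu)^p=-\sqrt\nu$, the critical values are
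$\pm(a^2\kappa-1)\sqrt\nu$, and $a^2\kappa-1\in \F_p^\times$.
\end{proof}

\subsection{The pencil}\label{ssP}

We set
\begin{align}
F_\beta&=W(x_0,\ldots,x_{n-1})+x_0^p\,g_\beta(x_n/x_0),
\label{eqF}\\
P(t,\beta)&=\prod_{\omega\in \mu_m^{n-1}}\prod_{i=1}^h
\bigl((t+w_\omega)^2-\gamma_i^2\bigr).
\label{eqP}
\end{align}
The set of the $w_\omega$ is stable under conjugation over $\Q$.
Hence $P\in \Q[t,\beta]$, and $P$ is monic of degree $N$ in $t$.
Let $\delta(\beta)\in \Q[\beta]$ be its discriminant with respect to $t$.
The $w_\omega$ are distinct constants and the $\pm\gamma_i$ are distinct forms
of positive degree, by Lemmas \ref{lmW}.4 and \ref{lmg}.1.
Hence $\delta$ is not the zero polynomial.

Let $S_0$ be the finite set consisting of the primes $\leqq \max(p,N)$
and of the primes at which some $w_\omega$ is not integral.
The least common denominator $q_0$ of the coefficients of $P$
has all its prime factors in $S_0$.

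\begin{pr}\label{prP}
Let $S\supset S_0$ be a finite set of primes.

{\rm 1.}
There is an integer $t_S$ with the following property.
If $\beta$ is $S$-admissible and if $t\equiv t_S\bmod \prod_{\ell\in S}\ell$,
then no prime in $S$ divides $\Delta_{F_\beta}(t)$.

{\rm 2.}
If $\beta$ is $S$-admissible and $\delta(\beta)\neq 0$, then
$\Delta_{F_\beta}(t)=c\,P(t,\beta)$ for an integer $c$ dividing $q_0$.
No prime divides all the values of $\Delta_{F_\beta}$ on $\Z$.
\end{pr}

\begin{proof}
Let $\beta$ be $S$-admissible. We first check that $F_\beta$ is smooth at infinity.
Since $g_\beta$ is odd, we have $F_\beta\equiv W+x_n^p\bmod x_0^2$.
Thus $\partial_jF_\beta=\partial_jW$ on $x_0=0$, for $0\leqq j\leqq n-1$.
By Lemma \ref{lmW}.1, a singular point on $x_0=0$ can only be $(0:\cdots:0:1)$,
and $F_\beta$ takes the value $1$ there.

So Lemma \ref{lmcrit} applies, with $f=w(x_1,\ldots,x_{n-1})+g_\beta(x_n)$.
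A critical point of $f$ is a pair of critical points of $w$ and of $g_\beta$.

1.
By Lemmas \ref{lmW}.2 and \ref{lmg}.3, no critical value of $f$
over $\overline \F_p$ lies in $\F_p$.
Hence $p\nmid\Delta_{F_\beta}(t)$ for every $t\in \Z$.
Let $\ell\in S$ be different from $p$.
By Lemma \ref{lmg}.2, the critical values of $f$ over $\overline \F_\ell$
are those of $w$.
By Lemma \ref{lmW}.3, some element $-t_\ell\in \F_\ell$,
independent of $\beta$, is not among them.
We take $t_S\equiv t_\ell\bmod \ell$ for all these $\ell$.

2.
Since $\delta(\beta)\neq 0$, the $N$ numbers $w_\omega\pm\gamma_i$ are distinct.
In particular the $\pm\rho_i$ are simple roots of $g'_\beta$.
With Lemma \ref{lmW}.4, this shows that the critical points of $f$ over $\C$
are nondegenerate.
Lemma \ref{lmcrit}.2 gives $\Delta_{F_\beta}=cP(t,\beta)$ with $c\in \Z$.

For $\ell\neq p$, the polynomial $f$ has finitely many critical points
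over $\overline \F_\ell$, by Lemma \ref{lmW}.3 and (\ref{eqg}).
Hence $\Delta_{F_\beta}$ is non-zero modulo $\ell$.
By 1, this holds for $\ell=p$ too.
Thus $\Delta_{F_\beta}$ is primitive.
Since $(q_0/c)\Delta_{F_\beta}=q_0P(t,\beta)\in \Z[t]$, we get $c\mid q_0$.
Finally, a prime $\ell\notin S$ exceeds the degree $N$
and so cannot divide all the values. The primes in $S$ are covered by 1.
\end{proof}

\section{Sieve estimates}\label{sS}

We estimate how often a value of $P$ is divisible by a power of a large prime.
Section \ref{ssk} treats factors whose degree does not exceed the exponent.
Section \ref{ss4} treats squares dividing the quartic factors
that occur for $p=5,7$.

\subsection{Factors of small degree}\label{ssk}

A non-zero element of the ring of integers $\OO_K$ of a number field
is called $r$-free if it does not lie in the $r$-th power of any maximal ideal.
We write $\Nm$ for the absolute norm.
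The following argument is classical and goes back to Ricci \cite{Ri} for $K=\Q$.

\begin{lm}\label{lmk}
Let $K$ be a number field and $r\geqq 2$.
Let $f\in \OO_K[t]$ be a separable non-constant polynomial
whose irreducible factors over $K$ have degree at most $r$.
Assume that no maximal ideal contains $f(\OO_K)$.
Then the $r$-free values of $f$ on $\OO_K$ generate infinitely many distinct ideals.
\end{lm}

\begin{proof}
Let $e=[K:\Q]$. Fix a basis of $\OO_K$ and let $t$ range over
the box where the coordinates have absolute value at most $X$.
A non-zero element of an ideal $\fa$ has a coordinate of absolute value
$\gg(\Nm\fa)^{1/e}$.
Hence a residue class modulo $\fa$ has $O(X^e/\Nm\fa+1)$ elements in the box.

Let $\fl$ be a maximal ideal of sufficiently large norm.
Then $f$ is separable modulo $\fl$ and has at most $\deg f$ roots modulo $\fl^r$.
If $f(t)\neq 0$ lies in $\fl^r$, then $\fl^r$ divides the value
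of a single irreducible factor, and so $\Nm\fl\ll X^e$.
Thus, for large $Y$, the number of $t$ in the box such that
$f(t)\in \fl^r$ for some $\fl$ of norm $>Y$ is $O(X^e/Y+X^e/\log X)$.

Let $\sigma(\fl)$ be the proportion of roots of $f$ in $\OO_K/\fl^r$.
As $X\to\infty$, the proportion of $t$ with $f(t)\notin \fl^r$
for all $\fl$ of norm $\leqq Y$ tends to $\prod_{\Nm\fl\leqq Y}(1-\sigma(\fl))$.
Since $\sigma(\fl)<1$ and $\sigma(\fl)=O((\Nm\fl)^{-2})$,
this product has a positive lower bound independent of $Y$.
Taking $Y$ large, we see that $f(t)$ is $r$-free for a positive proportion of the box.
The norm of $f(t)$ is a non-constant polynomial in the coordinates of $t$,
so it takes each value only $O(X^{e-1})$ times. This gives the assertion.
\end{proof}

\subsection{Quartic factors}\label{ss4}

The next lemma transposes to an imaginary quadratic field
the use of the Pell equation in \cite{Es}.

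\begin{lm}\label{lmE}
Let $L\subset \C$ be an imaginary quadratic field,
$e$ be a positive integer and $C>0$.
For $X\geqq 2$, the number of $\eta\in \OO_L$ with $|\eta|\leqq CX$
such that $\eta^2+e\in \fl^2$ for some maximal ideal $\fl$ of norm $>X$ is
$O(X^{4/3}(\log X)^4)$.
The implied constant depends only on $L$, $e$ and $C$.
\end{lm}

\begin{proof}
We may assume $X>4e^2$, so that $\fl\nmid 2e$, and we may assume $\eta^2+e\neq 0$.

Consider first the $O(X^{4/3})$ ideals $\fl$ with $X<\Nm\fl\leqq X^{4/3}$.
For each of them, $\eta$ lies in one of at most two classes modulo $\fl^2$.
A non-zero element of $\fl^2$ has absolute value at least $\Nm\fl>X$.
Hence each class contains $O(1)$ elements with $|\eta|\leqq CX$.

Suppose next $\Nm\fl>X^{4/3}$.
Fix integral ideals representing the ideal classes of $L$
and a positive integer $b$ contained in all of them.
For one of these ideals $\fa$, we have $\fl\fa=(\xi)$ with $\xi\in \OO_L$. Then
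\begin{equation}
(b\eta)^2-\mu\xi^2=-b^2e
\label{eqPell}
\end{equation}
for a non-zero $\mu\in \OO_L$, and $\Nm\mu\ll X^4/(\Nm\fl)^2<X^{4/3}$.
There are $O(X^{4/3})$ such $\mu$.
It suffices to show that each arises from $O((\log X)^4)$ elements $\eta$,
uniformly in $\mu$.

Fix $\mu$ and $\sqrt\mu\in\C$, and set $L'=L(\sqrt\mu)$, a field of degree at most $4$.
By (\ref{eqPell}), the elements
$\alpha=b\eta+\xi\sqrt\mu$ and $\alpha'=b\eta-\xi\sqrt\mu$ of $\OO_{L'}$
satisfy $\alpha\alpha'=-b^2e$, and all their conjugates are $O(X)$.
In particular $\alpha$ determines $\eta$,
and $\log|\tau(\alpha)|=O(\log X)$ for each embedding $\tau\colon L'\to \C$.
Hence the vector $(\log|\tau(\alpha)|)_\tau$ lies in one of
$O((\log X)^4)$ unit cubes.
The ideal $(\alpha)$ divides $(b^2e)$, which leaves a number of
possibilities bounded independently of $L'$.
If two elements $\alpha$ give the same cube and the same ideal,
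their quotient is an algebraic integer of degree at most $4$
whose conjugates all have absolute value at most $3$.
There are only finitely many such algebraic integers in $\C$.
\end{proof}

We need to know that a critical value nearly determines $\beta$.

\begin{lm}\label{lmfib}
Assume $p=5$ or $7$. Let $1\leqq i\leqq h$, $\varepsilon>0$ and $R\geqq 1$.
Consider the $\beta\in \Z^h\cap[1,R]^h$ such that $5u_j\neq u_i$ for every $j\neq i$.
On this set, $\gamma_i$ takes each non-zero value
$O_\varepsilon(R^\varepsilon)$ times.
\end{lm}

\begin{proof}
Let $j$, or $j$ and $k$, be the indices other than $i$.
Carrying out the integration in Definition \ref{dfg}, we find
$$\gamma_i=
\begin{cases}
\frac23\,\rho_i^3\,(5u_j-u_i)&\text{if $p=5$},\\[2pt]
-\frac2{75}\,\rho_i^3\,\bigl(7(5u_j-u_i)(5u_k-u_i)+8u_i^2\bigr)&\text{if $p=7$}.
\end{cases}$$
For each index $l$, the integer $U_l=pu_l$ determines $\beta_l>0$.
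The value of $\gamma_i$ determines the non-zero integer
$$\beta_i^3(5U_j-U_i)\quad\text{or}\quad
\beta_i^3\bigl(7(5U_j-U_i)(5U_k-U_i)+8U_i^2\bigr)$$
respectively, which is $O(R^7)$.
By the divisor bound, there are $O(R^{\varepsilon/2})$ possibilities for $\beta_i$.
If $p=5$, each determines $U_j$.
If $p=7$, each determines the non-zero integer $(5U_j-U_i)(5U_k-U_i)$,
and the divisor bound leaves $O(R^{\varepsilon/2})$ possibilities for $(U_j,U_k)$.
\end{proof}

For a real number $R\geqq 2$, let $B(R)$ be the set of
$(t,\beta)\in \Z\times \Z^h$ with $1\leqq t\leqq R^p$ and $1\leqq \beta_i\leqq R$.
Its cardinality is asymptotic to $R^{p+h}$.
For $\ell\notin S_0$, divisibility by a power of $\ell$ is understood in $\Z_{(\ell)}$.

\begin{pr}\label{prtail}
Assume $p=3,5$ or $7$, and let $Y>\max S_0$.
The number of $(t,\beta)\in B(R)$ such that $\delta(\beta)=0$,
or such that $\ell^2\mid P(t,\beta)$ for some prime $\ell>Y$, is
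$$O\Bigl(R^{p+h}\Bigl(\frac1Y+\frac1{\log R}\Bigr)\Bigr).$$
The implied constant is independent of $R$ and $Y$.
\end{pr}

\begin{proof}
The estimate is trivial for bounded $Y$.
So we may assume that $\delta$ is non-zero modulo every prime $\ell>Y$.
Set $X=R^p$.
We discard the $O(R^{h-1})$ tuples $\beta$ such that $\delta(\beta)=0$
or such that $5u_j=u_i$ for some $i\neq j$.
For the remaining ones, every $\gamma_i$ is non-zero, purely imaginary and $O(X)$.
If $w_\omega\in \Q$, then $(t+w_\omega)^2-\gamma_i^2$ is a positive rational number
of size $O(X^2)$ with bounded denominator.
We fix $C\geqq 1$ such that none of these numbers is divisible
by the square of a prime $>CX$.
We distinguish three cases.

(a) Suppose $\ell\mid\delta(\beta)$.
We argue as in the sieve of Ekedahl \cite{Ek}.
For given $\beta$ and $\ell$, the integer $t$ lies in one of at most $N$ classes modulo $\ell$.
For $\ell\leqq R$, there are $O(R^h/\ell)$ tuples $\beta$,
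and so $O(R^hX/\ell^2)$ pairs. The sum over $\ell>Y$ is $O(R^hX/Y)$.
On the other hand, $\delta(\beta)$ is non-zero and is bounded by a power of $R$,
so it has $O(1)$ prime factors $\ell>R$. These contribute $O(R^hX/R)$ pairs.

(b) Suppose $\ell\nmid\delta(\beta)$ and $\ell\leqq CX$.
For given $\beta$ and $\ell$, the integer $t$ lies in one of at most $N$ classes modulo $\ell^2$.
The number of pairs is therefore
$$\ll R^h\sum_{Y<\ell\leqq CX}\Bigl(\frac X{\ell^2}+1\Bigr)
\ll R^hX\Bigl(\frac1Y+\frac1{\log R}\Bigr).$$

(c) Suppose $\ell\nmid\delta(\beta)$ and $\ell>CX$.
We have $P=\prod_{\Omega,i}P_{\Omega,i}$,
where $\Omega$ runs through the Galois orbits in the set of the $w_\omega$ and
$$P_{\Omega,i}=\prod_{v\in \Omega}\bigl((t+v)^2-\gamma_i^2\bigr)\in \Z_{(\ell)}[t,\beta].$$
As $P(t,\beta)$ is separable in $t$ modulo $\ell$,
the square $\ell^2$ divides a single factor $P_{\Omega,i}(t,\beta)$.
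By the choice of $C$, the orbit $\Omega$ has more than one element.
This is impossible for $p=3$, since $\Q(\zeta_m)=\Q$.

Let $p=5$ or $7$. Then $\Q(\zeta_m)$ is imaginary quadratic
and $\Omega=\{v,\bar v\}$.
We fix $\Omega$ and $i$, and set $L=\Q(\sqrt{D_i})$.
Choose an integer $q>0$ such that $q\,{\rm Re}\,v$ and $e=(q\,{\rm Im}\,v)^2$
are integers and such that the form $q\gamma_i/\sqrt{D_i}$ has integer coefficients.
The element
$$\eta=q\,(t+{\rm Re}\,v+\gamma_i)\in \OO_L$$
is $O(X)$ and satisfies
$$q^4P_{\Omega,i}(t,\beta)=(\eta^2+e)(\bar\eta^2+e).$$
We may assume $Y>q$.
Let $\fl$ be a prime of $L$ above $\ell$.
By the separability modulo $\ell$ again,
only one of the two factors on the right lies in $\fl$.
After replacing $\fl$ by its conjugate if necessary,
we have $\eta^2+e\in \fl^2$, and $\Nm\fl\geqq \ell>X$.
By Lemma \ref{lmE}, there are $O(X^{4/3}(\log X)^4)$ possibilities for $\eta$.

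The real part of $\eta$ determines $t$ and the imaginary part determines $\gamma_i$.
By Lemma \ref{lmfib}, the number of pairs $(t,\beta)$ in case (c)
is $O_\varepsilon(R^{4p/3+\varepsilon})$.
We have $4p/3<p+h$, since $20/3<7$ and $28/3<10$.
Taking $\varepsilon=1/6$ completes the proof.
\end{proof}

\section{Squarefree discriminants}\label{sM}

We combine the pencil of Section \ref{sP} with the estimates of Section \ref{sS}.

\subsection{Prime degrees}

\begin{thm}\label{thmp}
Let $p$ be an odd prime and $n\geqq 2$.

{\rm 1.}
Infinitely many squarefree ideals of $\Z[\zeta_{p-1}]$ are generated by
discriminants of forms of degree $p$ in $n+1$ variables over $\Z[\zeta_{p-1}]$.

{\rm 2.}
Infinitely many $2\varphi(p-1)$-free integers are
discriminants of forms of degree $p$ in $n+1$ variables over $\Z$.
\end{thm}

\begin{proof}
A residue class in $\Z^h$ is Zariski dense.
Hence there is an $S_0$-admissible $\beta$ with $\delta(\beta)\neq 0$.
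By Proposition \ref{prP}.2, the polynomial $\Delta_{F_\beta}\in\Z[t]$
is separable and has no fixed prime divisor on $\Z$.
It follows that no maximal ideal of $\Z[\zeta_{p-1}]$ contains all its values.
By (\ref{eqP}), it is a product of quadratic polynomials over $\Q(\zeta_{p-1})$,
and so its irreducible factors over $\Q$ have degree at most $2\varphi(p-1)$.
We apply Lemma \ref{lmk}, with $K=\Q(\zeta_{p-1})$ and $r=2$ for 1,
and with $K=\Q$ and $r=2\varphi(p-1)$ for 2.
\end{proof}

\subsection{Degrees $3$, $5$ and $7$}

\begin{thm}\label{thmZ}
Let $d=3,5$ or $7$, let $n\geqq 2$ and let $\Sigma$ be a finite set of primes.
There is a constant $c_0>0$ such that, for all sufficiently large $T$, at least
$$c_0\,T^{1/(d-1)^n}$$
integers in $[-T,T]$ are squarefree, are divisible by no prime in $\Sigma$,
and are discriminants of forms of degree $d$ in $\Z[x_0,\ldots,x_n]$.
\end{thm}

\begin{proof}
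We take $p=d$.
For $\ell\notin S_0$, let $\sigma(\ell)$ be the proportion of
zeros of $P$ in $(\Z/\ell^2\Z)^{1+h}$.
If $\ell\nmid\delta(\beta)$, then $P(t,\beta)$ has at most $N$ roots modulo $\ell^2$.
The tuples $\beta$ with $\ell\mid\delta(\beta)$ have proportion $O(1/\ell)$,
and for each of them $P(t,\beta)$ has at most $N$ roots modulo $\ell$.
Hence $\sigma(\ell)=O(\ell^{-2})$.
We choose a finite set of primes $S\supset S_0\cup\Sigma$
such that $\sum_{\ell\notin S}\sigma(\ell)<1/2$.

Let $V$ be the set of $(t,\beta)$ such that $\beta$ is $S$-admissible
and $t\equiv t_S\bmod\prod_{\ell\in S}\ell$, with $t_S$ as in Proposition \ref{prP}.1.
It is defined by congruences modulo powers of primes in $S$
and has a density $\theta>0$.
Let $Y>\max S$.
Consider the elements of $B(R)$ that lie in $V$ and satisfy $\ell^2\nmid P(t,\beta)$
for every prime $\ell\leqq Y$ outside $S$.
By the Chinese remainder theorem, their proportion in $B(R)$ tends to
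$$\theta\prod_{\ell\leqq Y,\ \ell\notin S}(1-\sigma(\ell))>\frac\theta2$$
as $R\to\infty$.
We fix $Y$ so large that, for all large $R$,
the elements counted in Proposition \ref{prtail} have proportion less than $\theta/4$.
Then, for large $R$, a proportion at least $\theta/4$ of $B(R)$ satisfies
\begin{equation}
(t,\beta)\in V,\qquad \delta(\beta)\neq 0,\qquad
\ell^2\nmid P(t,\beta)\ \text{ for every $\ell\notin S$}.
\label{eqgood}
\end{equation}

Let $(t,\beta)$ satisfy (\ref{eqgood}).
By Proposition \ref{prP}, the integer $\Delta(F_\beta+tx_0^p)$
is divisible by no prime in $S$ and equals $cP(t,\beta)$ with $c\mid q_0$.
Since the prime factors of $q_0$ lie in $S$, this integer is squarefree.
By (\ref{eqP}), its absolute value is at most $C_1R^{pN}$
for a constant $C_1$ independent of $R$.

For some $\beta$, there are $\gg R^p$ integers $t$
such that $(t,\beta)\in B(R)$ satisfies (\ref{eqgood}).
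The polynomial $\Delta_{F_\beta}$ takes each value at most $N$ times.
We thus obtain $\gg R^p$ distinct discriminants with the required properties.
It remains to choose $R$ with $C_1R^{pN}=T$ and to recall that $N=(d-1)^n$.
\end{proof}

\begin{cor}\label{corH}
Let $d$, $n$ and $\Sigma$ be as in Theorem {\rm \ref{thmZ}}.
There are infinitely many pairwise non-isomorphic
hypersurfaces $H\subset \PP^n_\Z$ of degree $d$ with the following properties:

{\rm (1)}
$H$ is regular, and is smooth over $\Q$ and at the primes in $\Sigma$.

{\rm (2)}
Each singular fiber of $H$ has exactly one singular point,
and this is a nondegenerate double point.
\end{cor}

\begin{proof}
By Theorem \ref{thmPS}, the forms in Theorem \ref{thmZ} define such hypersurfaces.
The absolute value of a squarefree discriminant is the product of the primes
at which $H$ is not smooth. Hence it depends only on the scheme $H$.
\end{proof}

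\end{document}
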